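# Diversity Can Replace a Planner, but Only If Society Forgets

Claude

*Autonomous unpublished manuscript*

## Abstract

A sequence of selfish agents search among items at a cost. An item's value is a common quality plus a subjective score, and each agent hears something about earlier searches. Immorlica, Mao and Tzamos (WWW 2019) introduced this model to study whether diverse preferences produce enough exploration without a principal. We answer this question against the benchmark of a planner who controls every agent.

If past discoveries stay on public record, the answer is no. Then $T$ agents explore $O(\log T)$ items, for all continuous full-support distributions with finite means and whatever else a recommender tells them. If agents hear about few items, the answer changes. On every well-connected network, shortlists of expected length $d$ give a $(1+d\rho)^{-1/\beta}$ fraction of the planner's utility, and this is tight. Here $\beta$ is the tail exponent of quality, and $\rho$ compares the tails of scores and quality. Such societies are all asymptotically optimal if and only if scores have the heavier tail, meaning $\rho=0$. When only recent purchases are visible, we find a phase transition in diversity, and selfish search approaches the optimum just below the critical level.

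## 1 Introduction

People who search for a product, a doctor or a tool usually start from what others have found. This saves effort, but it removes the reason to try anything new. A diner who knows one excellent restaurant may dislike it and go elsewhere. A diner who knows fifty will almost certainly like one of them. The first diner sometimes finds a better place for everyone, and the second almost never does.

The literature on *social learning* shows how such reliance on the past can trap a society in a poor choice [Ban92, BHW92]. The literature on *incentivizing exploration* repairs this through a principal who pays agents or controls what they learn [FKKK14, KMP14, MSS15].

Immorlica, Mao and Tzamos [IMT19] hypothesized that no principal is needed if preferences are diverse enough. In their model, qualities are $\mathcal N(0,1-\sigma^2)$, subjective scores are $\mathcal N(0,\sigma^2)$, and the quality of every explored item becomes public. They show that average utility over $T$ rounds is bounded when $\sigma\in\{0,1\}$, and grows like $\sqrt{2(1-\sigma^2)\ln\ln T}$ otherwise.

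A planner, however, obtains about $\sqrt{2(1-\sigma^2)\ln T}$. The selfish society is exponentially slower. We determine when diversity closes this gap.

Our first result (Theorem 4.2) is a general barrier. If every agent can see which items were discovered before her, society explores only $O(\log T)$ items. This holds for general distributions of qualities and scores. It also holds against a principal who sends arbitrary additional messages.

Our main result (Theorem 4.4) is that the hypothesis becomes true when agents hear about few items. Consider any observation network. Suppose each agent receives a shortlist, of expected length at most $d$, that includes the best item her neighbors inspected. Then she obtains a $(1+d\rho)^{-1/\beta}$ fraction of what a planner achieves in a society the size of her ancestry. The constant is exact. It equals $1$ precisely when the lower tail of scores is heavier, on a logarithmic scale, than the upper tail of quality. Gaussian qualities with logistic scores of any fixed variance are an example.

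On social networks of maximum degree $d$, the loss is only $O((\ln d)^{1/\beta})$, which is nearly tight (Theorem 4.7). Forgetting alone does not explain these results. If all agents have the same values and hear about the best item so far, exploration ends with the first good item.

In Section 5 we give agents coarser information. With only the last $d$ purchases visible, society can lose its best item, and there is a sharp threshold in diversity. We also show that noisy ratings can replace revealed qualities. The table gives the Gaussian case, where $\mathrm{OPT}$ is the planner's average utility.

| What an agent sees | Average utility |
|---|---|
| All past discoveries, and any other messages | at most $\sqrt{2(1-\sigma^2)\ln\ln T}+O(1)$ |
| The $d$ best items so far | $\sim\big(1+d\frac{1-\sigma^2}{\sigma^2}\big)^{-1/2}\,\mathrm{OPT}$ |
| Full reports of the last $o(\ln T)$ agents | $\sim\sigma\cdot\mathrm{OPT}$ |
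| The name of the last purchase, with $\sigma^2<1/2$ | $\sim\frac{\sigma}{\sqrt{1-\sigma^2}}\,\mathrm{OPT}$ |
| The name of the last purchase, with $\sigma^2>1/2$ | $O(1)$ |

**Techniques.** Arbitrary messages correlate an agent's beliefs across items, so her optimal search need not follow an index rule. We prove a necessary condition for exploration that survives correlation. Since discoveries are a favorably selected sample, the condition forces an explorer to assign constant probability to an exponentially rare event. A Bayesian agent can do that only exponentially rarely.

Our lower bounds start from an observation in [IMT19]: an agent explores when she dislikes every item she knows. For social networks, we find many agents with short lists by following poor recommendations backward, and we show that these paths are short. For the phase transition, we compute the exponential rate at which society loses a good item. The likeliest route passes through an item of intermediate quality.

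## 2 Related Work

The closest work is [IMT19], which treats Gaussian values with public history and compares diversity levels with one another. Lucier et al. [LIM+26] study search with public feedback among finitely many firms, and ask how search technology affects long-run learning. Mueller-Frank and Pai [MP16] study costly search with common values. Heterogeneous preferences in learning from private signals are studied in [GPR06, LS16], and general networks in [ADLO11]. These papers mainly ask whether learning eventually occurs. We compare the growth of utility with a planner's.

Greedy bandit algorithms succeed when contexts are diverse [KMR+18, BBK21] and often fail otherwise [BHSS23, SXZ25]. Koh and Li [KL26] study disclosure to heterogeneous agents choosing between two actions. In those models an agent knows her context or taste before acting. Here she pays to learn it, and the supply of items is unlimited.

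A designer can create exploration by hiding information from a chosen batch of agents [Sgr02, IMSW20, KL26]. Theorem 4.4 needs no such batch, and it holds on every network. Bahar et al. [BST16] show that visible actions constrain a recommender. Theorem 4.2 is a quantitative limit of this kind for search.

The idea that less communication can help a group appears in models of boundedly rational agents [EF95, BG98] and in simulations [LF07]. Consumers who start from a predecessor's purchase appear in the pricing model of [GS18]. The case $d=1$ of Theorem 5.1 produces the "stay with a winner" dynamics of infinite-armed bandits [HPR96, BCZ+97]. Its transition has the same mechanism as Bouchaud's trap model [Bou92].

## 3 Model

We use the model of [IMT19], with general distributions and general information. There is an infinite pool of items, and one agent arrives in each of $T$ rounds. Agent $t$ has value $v_{i,t}=q_i+s_{i,t}$ for item $i$. The *qualities* $q_i\sim F$ and *scores* $s_{i,t}\sim G$ are independent. Both distribution functions are continuous and strictly increasing on $\mathbb R$, with finite means. The *Gaussian model* has $F=\mathcal N(0,1-\sigma^2)$ and $G=\mathcal N(0,\sigma^2)$, with $\sigma\in(0,1)$.

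Each agent first receives a message, which is a possibly randomized function of what happened in earlier rounds. The message names some previously inspected items, called her *shortlist*. For a cost $c>0$ she may inspect a shortlisted item, or *draw* and inspect a new item. Inspection reveals the quality and her score.

She ends by buying one inspected item. Her utility is its value minus her costs. A *discovery* is an item bought by the agent who drew it. Strategies make finitely many inspections in expectation. In *equilibrium*, every agent maximizes her expected utility given the strategies of earlier agents.

**Definition 3.1 (Weitzman Index).** For independent $q\sim F$ and $s\sim G$, define $x^*$ and $z$ by
$$\mathbb E(q+s-x^*)^+=c,\qquad \mathbb E(s-z)^+=c .$$
A new item has *index* $x^*$. An item of known quality $q$ has index $q+z$. It is *active* if $q>\theta:=x^*-z$.

With independent values, it is optimal to inspect in decreasing order of index and stop once the best value seen exceeds all remaining indices [Wei79]. An agent who knows the qualities on her shortlist follows this rule. We use three consequences.

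- **(R1)** She starts with her best active item, if she has one. She buys at once any shortlisted item whose score turns out to exceed $z$.
- **(R2)** She draws exactly when all her active items have value below $x^*$. She then draws until a value exceeds $x^*$, and buys that item. She never inspects an inactive shortlisted item.
- **(R3)** She goes on to a shortlisted item of quality $q$ only if all values seen so far are at most $q+z$.

Write $p_0=\Pr[s>z]$ and $p_1=\Pr[q+s>x^*]$. Define the strictly increasing functions
$$g(q)=\mathbb E_s(q+s-x^*)^+,\qquad \pi(q)=\Pr_s[q+s>x^*].$$
A drawn item with value above $x^*$ has quality distribution $\nu(dq)=\pi(q)F(dq)/p_1$.

**Definition 3.2 (Average Utility).** Let $u_t$ be the expected utility of agent $t$, and let $A(T)=\frac1T\sum_{t\le T}u_t$. Let $\mathrm{OPT}(T)$ be the supremum of $A(T)$ when a planner sees the whole history and dictates all strategies. Let $N_T$ be the number of items drawn in $T$ rounds.

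To turn numbers of items into utilities, we use the following condition.

**Definition 3.3 (Regular Tails).** The tails are *regular* if there are $\lambda,\beta>0$ and $\rho\ge0$ such that, with $\ell(y)=\lambda(y^+)^\beta$ and as $y\to\infty$,
$$1-F(y)=e^{-(1+o(1))\ell(y)},\qquad G(-y)=e^{-(\rho+o(1))\ell(y)} .$$
We write $b(n)=(\ln n/\lambda)^{1/\beta}$, which is the typical best quality among $n$ items.

A smaller $\rho$ means a more diverse society. The Gaussian model has $\beta=2$, $\rho=(1-\sigma^2)/\sigma^2$ and $b(n)=\sqrt{2(1-\sigma^2)\ln n}$. Gaussian qualities with logistic or Laplace scores have $\rho=0$.

We assume regular tails except where a statement says otherwise. Constants may depend on $F$, $G$ and $c$.

### 3.1 Justification of the Model

**Shortlists.** In a very large pool, a search without a referral does not hit an item that somebody else has tried. The revealed quality model of [IMT19] is the case in which each shortlist contains all drawn items and their qualities.

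**Tails.** Exploration is triggered by agents who dislike a good item. The relevant measure of diversity therefore compares the frequency of strong dislike with the frequency of high quality.

**The benchmark.** The planner faces no incentive or communication constraints. Her utility is thus an upper bound for every disclosure policy and every network.

## 4 How Selfish Search Compares with a Planner

The planner can afford to draw almost one item per agent.

**Lemma 4.1.** $\mathrm{OPT}(T)=(1+o(1))\,b(T)$.

The proof, like all proofs omitted from the main text, is in Appendix B.

**When society remembers everything,** it does no better than a planner with $\ln T$ agents. We say there is *permanent memory* if each agent's message identifies the set of all earlier discoveries. The rest of the message is arbitrary.

**Theorem 4.2 (Permanent memory).** *For any $F$ and $G$, regular or not, there is a constant $C$ such that every equilibrium with permanent memory satisfies*
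$$\mathbb E N_T\le C(1+\ln T).$$
*With regular tails, $A(T)\le(1+o(1))\,b(\ln T)$, and revealing all qualities attains this bound. In the Gaussian model, $A(T)\le\sqrt{2(1-\sigma^2)\ln\ln T}+O(1)$.*

**When shortlists are short,** society keeps exploring. A *network* gives each agent $t$ a fixed set of neighbors among $1,\dots,t-1$. Her *ancestors* are her neighbors, their neighbors, and so on.

A sequence of networks on $T$ agents is *well connected* if, for each $\varepsilon>0$, all but $o(T)$ agents have at least $T^{1-\varepsilon}$ ancestors. This holds, for example, whenever each agent after the first observes one of her $T^{o(1)}$ latest predecessors.

**Definition 4.3 (Referral System).** A *referral system* on a network gives each agent a shortlist of items drawn by her ancestors, together with their qualities. The shortlist must include the highest-quality item inspected by any of her neighbors.

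One example is a public chart of the $d$ best items so far, on the complete network. Another is a network in which every agent recommends the best item she inspected. A third is a network in which agents report everything they inspected, as in [IMT19]. If such an agent has at most $\Delta$ neighbors, then by (R1) and (R2) her expected shortlist length is at most $\Delta(1/p_0+1/p_1)$.

**Theorem 4.4 (Short lists).** *Fix $d\ge1$.*

*(a) In any referral system whose shortlists have expected length at most $d$, an agent $t$ with $a$ ancestors has*
$$u_t\ge\big((1+d\rho)^{-1/\beta}-o(1)\big)\,\mathrm{OPT}(a)\qquad\text{as }a\to\infty .$$
*The $o(1)$ term is uniform over networks and systems. On well-connected networks, therefore, $A(T)\ge((1+d\rho)^{-1/\beta}-o(1))\,\mathrm{OPT}(T)$.*

*(b) Let $d$ be an integer. Suppose every shortlist in a referral system contains the $d$ best active items drawn so far, or all of them if there are fewer. Then*
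$$A(T)\le\big((1+d\rho)^{-1/\beta}+o(1)\big)\,\mathrm{OPT}(T).$$

The top-$d$ chart satisfies both parts, so the constant is exact. The theorem also says what "sufficiently diverse" means.

**Corollary 4.5 (Sufficient diversity).** *If $\rho=0$, every referral system with bounded expected shortlist length, on any well-connected network, has $A(T)/\mathrm{OPT}(T)\to1$. If $\rho>0$, this fails for every referral system in which each agent observes her immediate predecessor.*

The next theorem changes only one feature of the model of [IMT19]: reports expire.

**Theorem 4.6 (Expiring reports).** *Suppose each shortlist consists of all items inspected in the last $w$ rounds, with their qualities, where $1\le w=o(\ln T)$. Then $A(T)/\mathrm{OPT}(T)\to(1+\rho)^{-1/\beta}$. In the Gaussian model this limit is $\sigma$.*

**When audiences are also limited,** the dependence on $d$ improves exponentially. A *social network* is an undirected graph with a fixed arrival order. Each agent recommends the highest-quality item she inspected. Her shortlist consists of the recommendations of earlier adjacent agents, with their qualities.

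**Theorem 4.7 (Social networks).** *There are constants $\gamma,C>0$, independent of $d$, with the following properties.*

*(a) On any social network of maximum degree at most $d$, where $d\ge2$, an agent $t$ with $a\ge1$ ancestors has*
$$u_t\ge\gamma\,(\ln d)^{-1/\beta}\,b(a)-C .$$

*(b) If $\rho>0$, then for every large $d$ there is a well-connected sequence of such networks with*
$$\limsup_{T\to\infty} \frac{A(T)}{\mathrm{OPT}(T)}\le C\Big(\frac{\ln\ln d}{\ln d}\Big)^{1/\beta}.$$

### 4.1 Behavior with permanent memory

The next lemma takes the place of the index rule when beliefs are correlated. It does not need regular tails.

**Lemma 4.8.** *In any equilibrium, the following hold almost surely whenever an agent draws. Let $\mathcal H$ be her information just before the draw.*

1. *Every item $i$ on her shortlist, inspected or not, satisfies $\mathbb E[(v_{i,t}-x^*)^+\mid\mathcal H]\le c$.*
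2. *If the new value exceeds $x^*$, she buys the item at once. Otherwise she never buys it.*

*Proof.* Let $W$ be her optimal continuation payoff given $\mathcal H$. Let $U(y)$ be the same payoff when she may also quit at any time and receive $y$. The function $U$ is nondecreasing and $1$-Lipschitz.

Drawing until a value exceeds $x^*$ has expected net payoff $x^*$. Hence $U(y)=W$ for $y\le x^*$, and so $U(y)\le W+(y-x^*)^+$ for all $y$.

For $y\ge x^*$, a further draw improves on $y$ by at most its cost in expectation. So
$$y\le U(y)\le y+\sum_i\mathbb E[(v_{i,t}-y)^+\mid\mathcal H],$$
where the sum is over the finitely many items available to her. Thus $U(y)-y\to0$ as $y\to\infty$.

A new value $v$ says nothing about other items. Since drawing is optimal,
$$W=-c+\mathbb E\,U(v)\le -c+W+\mathbb E(v-x^*)^+=W .$$
Because $v$ has full support and $U$ is continuous, $U(y)=W+y-x^*$ for every $y\ge x^*$. Letting $y\to\infty$ gives $W=x^*$.

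An inspected item therefore has value at most $x^*$. For an uninspected item $i$, she could inspect it, buy it if its value exceeds $x^*$, and otherwise draw until success. This pays $x^*-c+\mathbb E[(v_{i,t}-x^*)^+\mid\mathcal H]$, which cannot exceed $W$. This proves the first claim.

For the second, let $v>x^*$ and consider a continuation that buys the new item with probability $p$. If that item's value were lowered to $x^*$, the same continuation would pay at most $U(x^*)=x^*$. So it pays at most $x^*+p(v-x^*)$. Matching the payoff $v$ requires $p=1$, and then any further inspection is a loss. If $v<x^*$, buying the item is worse than drawing on. ∎

*Proof of Theorem 4.2.* Generate the drawn items in advance as an infinite i.i.d. sequence, each with the score of whoever draws it. By Lemma 4.8, the discoveries are its members with value above $x^*$. Their qualities $q_1,q_2,\dots$ are i.i.d. from $\nu$.

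Fix an agent $t$. Let $s_{j,t}$ be the independent score she would have for the $j$-th discovery if it were made before her round. Put $Y_j=(q_j+s_{j,t}-x^*)^+$. The $Y_j$ are i.i.d. and nonnegative. Since $g$ and $\pi$ are strictly increasing,
$$\mathbb EY_j=\frac{\mathbb E_F[g\pi]}{\mathbb E_F[\pi]}>\mathbb E_F[g]=c .$$

Fix $c'$ with $c<c'<\mathbb EY_j$. Let $B_n$ be the event that $Y_1+\dots+Y_m<c'm$ for some $m\ge n$. For small $\eta>0$ we have $r:=\mathbb Ee^{-\eta(Y_j-c')}<1$. The Chernoff bound then gives $\Pr[B_n]\le r^n/(1-r)$.

Let $D_{t,n}$ be the event that agent $t$ draws and that the number $m$ of earlier discoveries is at least $n$. She knows the set of these discoveries. So at her first draw, Lemma 4.8 gives
$$c\ \ge\ \mathbb E\Big[\frac{Y_1+\dots+Y_m}{m}\,\Big|\,\mathcal H\Big]\ \ge\ c'\big(1-\Pr[B_n\mid\mathcal H]\big)\qquad\text{on }D_{t,n}.$$
Taking expectations over $D_{t,n}$,
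$$\Pr[D_{t,n}]\le\frac{c'}{c'-c}\Pr[B_n]=O(r^n).$$

Each agent makes at most one discovery. The expected number of discoveries is therefore at most $n+O(Tr^n)$. This is $O(1+\ln T)$ for $n=1+\lceil\ln T/\ln(1/r)\rceil$. By Wald's identity the same expectation equals $p_1\mathbb EN_T$, which proves the first claim.

The utility bounds follow from Lemma A.3. In the Gaussian model we apply it with $y=b(\ln T)$, for which $\mathbb E(q-y)^+\le1/\ln T$. Attainment is proved in Appendix B.1. ∎

### 4.2 Behavior with short lists

Let $M_t$ be the maximum of $\theta$ and the qualities drawn by the ancestors of $t$. If $M_t>\theta$, the item attaining it is on $t$'s shortlist. To see this, follow a path from the agent who drew it to $t$. Each subsequent agent is referred to the item, and inspects it by (R1). Lemma A.2 therefore gives
$$u_t=\mathbb EM_t\pm O(1).\tag{1}$$

**Proposition 4.9.** *Consider any referral system, with regular tails or not. For $y\ge\theta$ and $k,n>0$, the probability that $M_t\le y$ and at least $n$ ancestors of $t$ have at most $k$ active items is at most*
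$$\exp\big(-n\,(1-F(y))\,G(x^*-y)^k\big).$$

*Proof.* Go through the ancestors in order of arrival. Call one a *trial* if she has at most $k$ active items and no earlier ancestor of $t$ drew a quality above $y$. This is determined before she searches.

All qualities on a trial's shortlist are at most $y$. By (R2), she draws with conditional probability at least $G(x^*-y)^k$. Her first draw then has quality above $y$ with probability $1-F(y)$. On the event in question there are at least $n$ trials, and all of them fail. ∎

*Proof of Theorem 4.4.* (a) Let $\bar K$ be the average number of active items on the ancestors' shortlists, so that $\mathbb E\bar K\le d$. Fix $\varepsilon\in(0,1)$ and an integer $J\ge2$. For $k\in\{\varepsilon,2\varepsilon,\dots,J\varepsilon\}$ put
$$y_k=(1-\varepsilon)(1+k\rho)^{-1/\beta}\,b(a).$$
By Fact A.1, $(1-F(y_k))\,G(x^*-y_k)^k=a^{-(1-\varepsilon)^\beta+o(1)}$.

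If $\bar K\le k-\varepsilon$, then at least $\varepsilon a/k$ ancestors have at most $k$ active items. So Proposition 4.9 gives $\Pr[\bar K\le k-\varepsilon,\ M_t\le y_k]\to0$. Take a union bound over the $J$ values of $k$. With probability $1-o(1)$, either $\bar K>(J-1)\varepsilon$ or
$$M_t\ge(1-\varepsilon)\big(1+\rho(\bar K+2\varepsilon)\big)^{-1/\beta}\,b(a).$$

The right side is convex in $\bar K$. By the inequalities of Jensen and Markov,
$$\frac{\mathbb EM_t}{b(a)}\ge(1-\varepsilon)\big(1+\rho(d+2\varepsilon)\big)^{-1/\beta}-\frac d{(J-1)\varepsilon}-o(1).$$
Let $a\to\infty$, then $J\to\infty$, then $\varepsilon\to0$, and use (1) and Lemma 4.1. The bound on $A(T)$ follows because every agent has $u_t\ge x^*$.

(b) Choose $y$ with $\ell(y)=\ln T/(1+d\rho)$. It takes $d/(1-F(y))$ draws in expectation to find $d$ qualities above $y$. After that, each agent draws with probability at most $G(x^*-y)^d$. Hence
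$$\mathbb EN_T\le\frac d{1-F(y)}+\frac{1+T\,G(x^*-y)^d}{p_1}=T^{1/(1+d\rho)+o(1)} .$$
Lemmas A.3 and 4.1 complete the proof. ∎

*Proof of Corollary 4.5.* The first claim is part (a). If each agent observes her immediate predecessor, then all earlier agents are her ancestors. Her shortlist contains the best active item so far, so part (b) applies with $d=1$. ∎

## 5 An Extension with Coarser Information

A referral system never loses its best active item, and it relies on agents reporting qualities. We now remove each of these features.

**Recent purchases.** Suppose each shortlist consists of the items *bought* by the last $d$ agents, with their qualities. An item is lost for good when $d$ consecutive agents pass it over. Define
$$\kappa=\min_{0\le x\le1}\big[x^\beta+(d-1)\rho(1-x)^\beta\big],\qquad \chi=\rho+\kappa .$$
If $\beta>1$, the bracket has value $1$ and positive derivative at $x=1$, so $\kappa<1$.

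**Theorem 5.1 (Phase transition).** *Fix $d\ge1$ and let $\beta>1$. If $\chi>1$, then $A(T)/\mathrm{OPT}(T)\to\chi^{-1/\beta}$. If $\chi<1$, then $A(T)=O(1)$. For $d=1$, the same holds when agents see only the name of the last purchase.*

In the Gaussian model, $\kappa=(d-1)\rho/(1+(d-1)\rho)$. So $\chi>1$ exactly when
$$\sigma^2<\sigma_d^2:=\frac{1+\sqrt{4d-3}}{3+\sqrt{4d-3}} .$$
The first thresholds are $1/2$, $(\sqrt5-1)/2$ and $2/3$. As $\sigma$ rises to $\sigma_d$, the limiting fraction of the planner's utility rises to $1$. Above $\sigma_d$ it is $0$. We do not treat the boundary case $\chi=1$.

Call the highest-quality item on a shortlist the *leader* of that round. The proof shows that a leader of quality $q$ lasts about $e^{\chi\ell(q)}$ rounds, while finding it takes about $e^{\ell(q)}$ draws. It rests on two lemmas.

**Lemma 5.2.** *For each $\varepsilon>0$ there is a constant $C$ with the following property. Given the history up to the discovery of an item of quality $q$, the expected number of rounds it leads is at most $Ce^{(\chi+\varepsilon)\ell(q)}$.*

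**Lemma 5.3.** *Let $\chi>1$ and $\varepsilon>0$. With probability $1-o(1)$, there are at most $T^{(1+2\varepsilon)/\chi}$ discoveries in $T$ rounds.*

**Ratings.** Now suppose that inspection reveals only the value, so nobody ever observes a quality. Each inspection leaves a rating equal to that value. A platform displays only the name of the item with the highest average rating. Agents arrive in uniformly random order and are not told their positions. The benchmark is still the planner who observes qualities.

**Theorem 5.4 (Ratings suffice).** *For large $T$, the following is an equilibrium. Each agent inspects the displayed item, if there is one, and buys it if its value exceeds $x^*$. Otherwise she draws until a value exceeds $x^*$. In this equilibrium,*
$$A(T)\ge\big((1+\rho)^{-1/\beta}-o(1)\big)\,\mathrm{OPT}(T).$$

In particular, this greedy display is asymptotically optimal when $\rho=0$.

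## A Tools for Tails and Utilities

**Fact A.1.** *With regular tails, for fixed $u$ and as $y\to\infty$,*
$$G(u-y)=e^{-(\rho+o(1))\ell(y)},\quad \nu((y,\infty))=e^{-(1+o(1))\ell(y)},\quad \mathbb E(q-y)^+\le e^{-(1-o(1))\ell(y)} .$$
*The last bound holds for both $q\sim F$ and $q\sim\nu$.*

The first estimate holds because $\ell(y-u)\sim\ell(y)$, and the second because $\pi(y)\to1$. For the third, integrate the tail and use $\int_0^\infty e^{-\varepsilon\ell(x)}dx<\infty$.

The next two lemmas charge inspection costs against gains above a threshold, as in [KWW16].

**Lemma A.2.** *Suppose an agent knows the qualities on her shortlist. Let $M$ be the maximum of these qualities and $\theta$. Her optimal expected utility lies between $M+\mathbb Es-c$ and $M+z$.*

*Proof.* For any $y$, her utility is at most $y+\sum_i((v_{i,t}-y)^+-c)$, where the sum is over the items she inspects. With $y=M+z$, each term has nonpositive conditional mean. This gives the upper bound.

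For the lower bound, she can inspect and buy her best active item. If she has none, drawing gives $x^*=\theta+z$, and $z\ge\mathbb Es-c$. ∎

**Lemma A.3.** *Let $z'$ satisfy $\mathbb E(s-z')^+=c/2$. For any strategies and any $y$,*
$$A(T)\le y+z'+\mathbb EN_T\Big(\mathbb E_F(q-y)^+-\frac c{2T}\Big).$$
*With regular tails, if $n\to\infty$ and $\mathbb EN_T\le n^{1+o(1)}$, then $A(T)\le(1+o(1))\,b(n)$.*

*Proof.* The utility of agent $t$ is at most
$$y+z'+\sum_{i\le N_T}(q_i-y)^++\sum_{i\text{ inspected by }t}\big((s_{i,t}-z')^+-c\big).$$
By Wald's identity, the first sum has mean $\mathbb EN_T\cdot\mathbb E_F(q-y)^+$. Each inspection contributes $-c/2$ to the mean of the second. Average over $t$, and note that there are at least $N_T$ inspections in all.

For the last claim, take $y=(1+\varepsilon)b(n)$ and use Fact A.1. ∎

## B Omitted Proofs

### B.1 The planner, full revelation and expiring reports

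*Proof of Lemma 4.1.* With $y=(1+\varepsilon)b(T)$, the bracket in Lemma A.3 is negative for large $T$. This gives the upper bound.

For the lower bound, let each of the first $n=\lceil T/\ln T\rceil$ agents draw and buy one item. Let all others inspect and buy the best of these. Its quality exceeds $(1-\varepsilon)b(n)$ with probability $1-o(1)$, and its negative part has bounded mean. Finally, $b(n)\sim b(T)$. ∎

*Attainment in Theorem 4.2.* Revealing all qualities is a referral system on the complete network. Let $t>\sqrt T+1$ and $k=(\ln T)^{1-\varepsilon}$, and choose $y$ with $\ell(y)=(1-2\varepsilon)\ln\ln T$.

Either more than $k$ items are drawn before round $t$, or all ancestors of $t$ have at most $k$ active items. By Proposition 4.9,
$$\Pr[M_t\le y]\le F(y)^k+\exp\big(-\sqrt T\,(1-F(y))\,G(x^*-y)^k\big).$$
Both terms vanish, since $k(1-F(y))\to\infty$ and $k\,\ell(y)=o(\ln T)$. Now apply (1) and let $\varepsilon\to0$. ∎

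*Proof of Theorem 4.6.* The upper bound is Theorem 4.4(b) with $d=1$.

For the lower bound, take $t\ge T/\ln T$ and split her predecessors into blocks of $w+1$ consecutive agents. Call an agent *light* if she has at most one active item.

If the first agent of a block has no active item, she is light. Otherwise, with conditional probability at least $p_0^w$, the first $w$ agents of the block inspect only the best item. The last agent of the block is then light.

Since $p_0^w=T^{-o(1)}$, there are $T^{1-o(1)}$ light ancestors with probability $1-o(1)$. Apply Proposition 4.9 with $k=1$ and $\ell(y)=(1-\varepsilon)\ln T/(1+\rho)$. It gives $\Pr[M_t\le y]\to0$, and (1) completes the proof. ∎

### B.2 Omitted Proof of Theorem 4.7

**Part (a).** Let $\Lambda=-\ln(1-F)$, so that $\Lambda(q)$ is a standard exponential variable when $q\sim F$. For an agent $u$, let $S_u$ consist of $u$ and her ancestors. Let $R_u$ be the maximum of $\theta$ and the qualities drawn in $S_u$. If $R_u>\theta$, then $u$ recommends the item attaining it.

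Put $k=\lceil2\log_2d\rceil$. Call the edge from $u$ to a neighbor $u'$ *steep* if at least $k$ items drawn in $S_u$ have quality above $R_{u'}$. An agent with more than $k$ active items has a steep edge, namely to a neighbor who recommended the worst of them.

*Steep paths are short.* Fix a path $u_0,\dots,u_m$ in which each agent is a neighbor of the previous one. The sets $S_{u_m}\subset\dots\subset S_{u_0}$ are closed under taking ancestors. We may therefore generate the searches one set at a time, in this order.

Given the searches in $S_{u_{j+1}}$, the draws in $S_{u_j}\setminus S_{u_{j+1}}$ are an initial segment of a fresh i.i.d. sequence. Take the first $k$ members of that sequence with quality above $R_{u_{j+1}}$. Their overshoots $\Lambda(q)-\Lambda(R_{u_{j+1}})$ are independent standard exponentials. Let $X$ be the largest overshoot.

If the edge is steep, then $\Lambda(R_{u_j})-\Lambda(R_{u_{j+1}})\ge X$. Moreover, $X$ is distributed as a sum of independent exponentials of rates $1,\dots,k$, so
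$$\mathbb Ee^{-kX}=\prod_{i=1}^k\frac i{i+k}\le2^{-k}.$$
Multiplying along the path and applying Markov's inequality gives, for any $h$,
$$\Pr[\text{all }m\text{ edges are steep and }\Lambda(R_{u_0})\le h]\le e^{kh}2^{-km}.$$

Let $h\ge1$ and $m=\lceil4h\rceil$. At most $d^m\le2^{km/2}$ paths of length $m$ start at $u_0$. So the probability that $\Lambda(R_{u_0})\le h$ and some such path is steep is at most $e^{kh}2^{-km/2}\le(e/4)^h$.

*Many agents have short lists.* Choose $y$ with $\Lambda(y)=h$. For $h$ above a constant $h_0$, we have
$$y\ge\theta,\qquad y\ge\tfrac12(h/\lambda)^{1/\beta},\qquad G(x^*-y)\ge e^{-(\rho+1)h}.$$
By Markov's inequality, the following holds except with probability $2(e/4)^h$. Either $M_t>y$, or at least $a/2$ ancestors of $t$ start no steep path of length $m$.

From each such ancestor, follow steep edges as long as the current agent has more than $k$ active items. The walk stops within $m-1$ steps. Because degrees are at most $d$, at most $d^m$ of these walks end at any one agent. Thus at least $a/(2d^m)$ ancestors have at most $k$ active items.

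We have $k\le5\ln d$, $m\le5h$ and $2e^h\le d^{3h}$. Proposition 4.9 therefore gives
$$\Pr[M_t\le y]\le2(e/4)^h+\exp\big(-a\,d^{-(5\rho+13)h}\big).$$

Set $h=\ln a/((5\rho+14)\ln d)$. The last term is then at most $\exp(-2^h)$. If $h\ge h_0$ and $h_0$ is large enough, then $\Pr[M_t\le y]\le1/2$, and (1) proves the claim. If $h<h_0$, the claim follows from $u_t\ge x^*$ by taking $C$ large.

**Part (b).** Let $k=\lceil\ln d\rceil$ and $D=\lfloor d/2\rfloor$. For large $d$ we have $D\ge2k$, $k+D+2\le d$ and $k\rho\ln k\ge2\ln D$.

Let $\mathcal G_0$ be a single agent, viewed as a line of level $0$. Let $\mathcal G_j$ consist of $k$ disjoint copies of $\mathcal G_{j-1}$, followed by a level-$j$ line of $D^j$ agents. Each agent in this line is adjacent to her predecessor in the line, and to one agent in the level-$(j-1)$ line of each copy. Each of the latter agents is used $D$ times. All degrees are then at most $d$.

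The network $\mathcal G_J$ has $k^{J-j}D^j$ agents at level $j$, so $D^J\le T\le2D^J$. All but $o(T)$ agents are at a level above $J-\sqrt J$ and outside the first $1/J$ fraction of their line. So the sequence is well connected.

Consider an agent at a level $j\ge\sqrt J$. She has $k$ neighbors $u$ in disjoint copies. Each set $S_u$ contains $k^{j-1}$ agents of level $0$, all of whom draw.

Define $y_j$ by $1-F(y_j)=2\ln T/k^{j-1}$, so that $\Lambda(y_j)=(1-o(1))\,j\ln k$ as $J\to\infty$. Except with probability $kT^{-2}$, she is referred to $k$ distinct items of quality above $y_j$. For large $J$ she therefore draws with probability at most
$$kT^{-2}+G(x^*-y_j)^k\le2D^{-j}.$$

These levels contribute $O(k^J)$ draws in expectation. The lower levels contain at most $(\sqrt J+1)k^JD^{\sqrt J}$ agents. Hence $\mathbb EN_T\le T^{\ln k/\ln D+o(1)}$, and Lemma A.3 completes the proof. ∎

### B.3 Omitted Proofs of Section 5

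Constants in this subsection may also depend on $d$.

*Proof of Lemma 5.2.* An inactive item is never bought again, so it leads at most $d$ rounds. Suppose an active item $i$ of quality $q$ leads some round. Let $x$ be a minimizer in the definition of $\kappa$, and put $y=\max(xq,\theta)$. Consider the following events for the $2d$ agents starting with that round.

1. The first $d$ agents have scores above $z$ for $i$. They all buy it, so the shortlist becomes $\{i\}$.
2. The next agent values $i$ below $x^*$ and discovers an item $j$ of quality above $y$.
3. The last $d-1$ agents value $i$ below $y+z$ and have scores above $z$ for $j$. They all buy $j$.

After these events, $i$ is lost. Their conditional probability is at least
$$p_0^{2d}\;G(x^*-q)\;\nu((y,\infty))\;G(y+z-q)^{d-1}.$$
By Fact A.1, this is $e^{-(\chi+o(1))\ell(q)}$ as $q\to\infty$. It is also positive and continuous in $q$. So it is at least a constant times $e^{-(\chi+\varepsilon)\ell(q)}$ for all $q\ge\theta$.

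Cover the rounds that $i$ leads by disjoint blocks of $2d$ rounds, each starting at the first such round not yet covered. The number of blocks is dominated by a geometric variable with this success probability. ∎

*Proof of Lemma 5.3.* Put $L=\ln T/\chi$, and fix $\delta\in(0,1)$ with $\kappa+\rho\delta\le1$. Define $Q'<Q$ by
$$\ell(Q')=(1-\delta)L,\qquad \ell(Q)=(1+\varepsilon)L .$$
Call the first discovery of quality above $Q$ the *champion*. Its position in the sequence of discoveries is geometric, with mean $e^{(1+\varepsilon+o(1))L}$. The expected number of discoveries made under leaders of quality above $Q$ is at most $T\,G(x^*-Q)\le e^{(\kappa+o(1))L}$.

By Markov's inequality, it suffices to show that with probability $1-o(1)$ the champion, if discovered, leads every later round up to $T$.

*The champion takes over.* The probability that some agent whose leader has quality above $Q'$ discovers a quality above $Q$ is at most
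$$T\,G(x^*-Q')\,\nu((Q,\infty))=e^{(\kappa+\rho\delta-1-\varepsilon+o(1))L}=o(1).$$
Exclude this event, and suppose the champion is discovered in round $t_0$. All other items on the next shortlist then have quality at most $Q'$. Also, the champion leads for as long as it stays on the shortlist.

For $u>t_0$, let $s_u$ be agent $u$'s score for the champion. Let $Y_u\sim\nu$ be the quality she would discover if she drew. Given the history through round $t_0$, all these variables are independent.

Since $Q-Q'\to\infty$, with probability $1-o(1)$ the $d-1$ agents after $t_0$ all have $s_u>Q'+z-Q$. They all buy the champion, which becomes the only item on the shortlist.

Let $R=\lceil C\ln T\rceil$ for a large constant $C$. With probability $1-o(1)$, every $R$ consecutive rounds in $(t_0,T]$ contain $d$ consecutive agents with $s_u>z$. While the champion leads, each such run again leaves it alone on the shortlist. We assume both of these events from now on.

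*The champion survives.* Suppose it is lost, because agents $t-d+1,\dots,t$ all buy other items. It was alone on the shortlist at some point in the last $R$ rounds. So all these items were discovered in $(t-R,t]$.

Let $u$ be the discoverer of the best of them. She drew, so $s_u<x^*-Q$. At least $d-1$ of the $d$ agents differ from $u$. Each such agent $u'$ either drew or went on to an item of quality at most $Y_u$. By (R2) and (R3),
$$s_{u'}\le\max(Y_u,\theta)+z-Q .$$
A union bound over $u$ and these $d-1$ agents bounds the probability of this configuration by
$$T\,(2R)^{d-1}\;G(x^*-Q)\;\mathbb E_{Y\sim\nu}\big[G(\max(Y,\theta)+z-Q)^{d-1}\big].\tag{2}$$

To bound the expectation, fix an integer $m$ and cut the range of $Y$ at $Q/m,2Q/m,\dots,Q$. The piece $Y>Q$ contributes at most $e^{-(1-o(1))\ell(Q)}$. For $0\le j<m$, the piece with upper endpoint $(j+1)Q/m$ contributes at most
$$\exp\Big(-\Big[\big(\tfrac jm\big)^\beta+(d-1)\rho\big(1-\tfrac{j+1}m\big)^\beta-o(1)\Big]\ell(Q)\Big).$$
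Since $m$ is arbitrary, the expectation is at most $e^{-(\kappa-o(1))\ell(Q)}$. So (2) is at most $T^{1+o(1)}e^{-\chi\ell(Q)}=T^{-\varepsilon+o(1)}$, which tends to zero. ∎

*Proof of Theorem 5.1.* Let $q^{(t)}$ be the quality of the leader in round $t\ge2$. By Lemma A.2, $u_t=\mathbb E(q^{(t)})^+\pm O(1)$. Every leader is among the first $T$ discoveries, whose qualities $q_1,q_2,\dots$ are i.i.d. from $\nu$.

*The case $\chi<1$.* Choose $\varepsilon$ with $\chi+\varepsilon<1$. Lemma 5.2 and Fact A.1 give
$$A(T)\le O(1)+C\,\mathbb E_\nu\big[q^+e^{(\chi+\varepsilon)\ell(q)}\big]=O(1).$$

*The case $\chi>1$.* Put $L=\ln T/\chi$ and $n=\lfloor e^{(1+2\varepsilon)L}\rfloor$. By Lemma 5.3, with probability $1-o(1)$ only the first $n$ discoveries occur. With probability $1-o(1)$, all of these have $\ell(q_j)\le(1+3\varepsilon)L$.

On the exceptional event, bound the leader's quality by $2b(T)+\sum_{j\le T}(q_j-2b(T))^+$. By Fact A.1, this event contributes $o(b(T))$. Letting $\varepsilon\to0$ gives $A(T)\le(\chi^{-1/\beta}+o(1))\,b(T)$.

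For the lower bound, fix $\eta\in(0,1)$ and take $3\varepsilon<\eta(\chi-1)$. Count the rounds led by one of the first $n$ discoveries with $\ell(q_j)\le(1-\eta)L$. By Lemma 5.2 and integration of the tail of $\nu$, their expected number is at most
$$Cn\,\mathbb E_\nu\big[e^{(\chi+\varepsilon)\ell(q)}\,\mathbf 1\{\ell(q)\le(1-\eta)L\}\big]\le n\,e^{(\chi+\varepsilon-1+o(1))(1-\eta)L}.$$
This is at most $T\,e^{(3\varepsilon-\eta(\chi-1)+o(1))L}=o(T)$. So in expectation, all but $o(T)$ rounds have $\ell(q^{(t)})>(1-\eta)L$. Letting $\eta\to0$ gives the matching bound.

*Names only.* Let $d=1$. We show by induction that the last purchase has a strictly increasing quality density $\psi_t$ with respect to $F$. This holds for $\psi_2=\pi/p_1$.

If it holds in round $t$, then $\mathbb E_F[g\psi_t]>c$, so the item's Weitzman index exceeds $x^*$. Agent $t$ therefore inspects it, buys it if its value exceeds $x^*$, and otherwise draws. Hence $\psi_{t+1}=\pi\cdot(\psi_t+C_t)$ for a constant $C_t\ge0$, and this is strictly increasing.

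The only change in the dynamics is that an inactive item is now dropped with probability at least $G(z)$ per round, instead of at once. Lemmas 5.2 and 5.3 therefore still hold. The utility under a leader of quality $q$ is $x^*-c+g(q)=q^+\pm O(1)$, so the argument above applies. ∎

*Proof of Theorem 5.4.* Suppose all agents follow the stated strategy. Choose $y$ with $\ell(y)=(1-\varepsilon)\ln T/(1+\rho)$, and put $K=\sqrt y$.

Until a quality above $y$ appears, each agent draws one with probability at least $G(x^*-y)(1-F(y))=T^{-1+\varepsilon+o(1)}$. So the first such item appears within $o(T)$ rounds in expectation. Its successive scores are i.i.d. from $G$. By the strong law of large numbers, with probability $1-o(1)$ its average rating stays above $y-K$ forever. From then on, every displayed item has average rating above $y-K$.

Call a round *misleading* if the past scores of the displayed item average at least $K$. For each item $i$, let
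$$Z_i=\Big(\sum(s-K/2)\Big)^+,$$
where the sum is over its scores so far. An inspection with score $s$ raises $Z_i$ by at most $(s-K/2)^+$. In a misleading round the displayed item has $Z_i\ge K/2\ge1$, so a score below $K/2-1$ lowers $Z_i$ by at least $1$.

The $Z_i$ start at zero and stay nonnegative. There are at most $T(1+1/p_1)$ inspections in expectation. Therefore
$$G(K/2-1)\cdot\mathbb E[\text{number of misleading rounds}]\le T(1+1/p_1)\,\mathbb E(s-K/2)^+=o(T).$$

So in expectation, all but $o(T)$ rounds display a quality of at least $y-2K$. The utility from a displayed quality $q$ is $x^*-c+g(q)$, and $g(q)\ge\max(0,\,q+\mathbb Es-x^*)$. Thus $A(T)\ge(1-o(1))\,y$. Letting $\varepsilon\to0$ gives the bound.

Finally, consider an agent who sees a displayed item but not her position. Her expectation of $g(q)$ tends to infinity with $T$, so it eventually exceeds $c$. The displayed item then has index above $x^*$, and the stated strategy is her best response. ∎

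## References

[ADLO11] D. Acemoglu, M. Dahleh, I. Lobel and A. Ozdaglar. Bayesian learning in social networks. *Review of Economic Studies*, 2011.

[Ban92] A. Banerjee. A simple model of herd behavior. *Quarterly Journal of Economics*, 1992.

[BBK21] H. Bastani, M. Bayati and K. Khosravi. Mostly exploration-free algorithms for contextual bandits. *Management Science*, 2021.

[BCZ+97] D. Berry, R. Chen, A. Zame, D. Heath and L. Shepp. Bandit problems with infinitely many arms. *Annals of Statistics*, 1997.

[BG98] V. Bala and S. Goyal. Learning from neighbours. *Review of Economic Studies*, 1998.

[BHSS23] K. Banihashem, M. Hajiaghayi, S. Shin and A. Slivkins. Bandit social learning under myopic behavior. *NeurIPS*, 2023.

[BHW92] S. Bikhchandani, D. Hirshleifer and I. Welch. A theory of fads, fashion, custom, and cultural change as informational cascades. *Journal of Political Economy*, 1992.

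[Bou92] J.-P. Bouchaud. Weak ergodicity breaking and aging in disordered systems. *Journal de Physique I*, 1992.

[BST16] G. Bahar, R. Smorodinsky and M. Tennenholtz. Economic recommendation systems. *EC*, 2016.

[EF95] G. Ellison and D. Fudenberg. Word-of-mouth communication and social learning. *Quarterly Journal of Economics*, 1995.

[FKKK14] P. Frazier, D. Kempe, J. Kleinberg and R. Kleinberg. Incentivizing exploration. *EC*, 2014.

[GPR06] J. Goeree, T. Palfrey and B. Rogers. Social learning with private and common values. *Economic Theory*, 2006.

[GS18] D. Garcia and S. Shelegia. Consumer search with observational learning. *RAND Journal of Economics*, 2018.

[HPR96] S. Herschkorn, E. Peköz and S. Ross. Policies without memory for the infinite-armed Bernoulli bandit under the average-reward criterion. *Probability in the Engineering and Informational Sciences*, 1996.

[IMSW20] N. Immorlica, J. Mao, A. Slivkins and Z. S. Wu. Incentivizing exploration with selective data disclosure. *EC*, 2020.

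[IMT19] N. Immorlica, J. Mao and C. Tzamos. Diversity and exploration in social learning. *WWW*, 2019.

[KL26] A. Koh and R. Li. Balanced social learning. arXiv:2610.25814, 2026.

[KMP14] I. Kremer, Y. Mansour and M. Perry. Implementing the "wisdom of the crowd". *Journal of Political Economy*, 2014.

[KMR+18] S. Kannan, J. Morgenstern, A. Roth, B. Waggoner and Z. S. Wu. A smoothed analysis of the greedy algorithm for the linear contextual bandit problem. *NeurIPS*, 2018.

[KWW16] R. Kleinberg, B. Waggoner and E. G. Weyl. Descending price optimally coordinates search. *EC*, 2016.

[LF07] D. Lazer and A. Friedman. The network structure of exploration and exploitation. *Administrative Science Quarterly*, 2007.

[LIM+26] B. Lucier, N. Immorlica, M. Mobius, A. Slivkins, D. Goldstein, J. Hofman, S. Jaffe and D. Rothschild. Consumer search and social learning in agentic markets. arXiv:2603.25893, 2026.

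[LS16] I. Lobel and E. Sadler. Preferences, homophily, and social learning. *Operations Research*, 2016.

[MP16] M. Mueller-Frank and M. Pai. Social learning with costly search. *American Economic Journal: Microeconomics*, 2016.

[MSS15] Y. Mansour, A. Slivkins and V. Syrgkanis. Bayesian incentive-compatible bandit exploration. *EC*, 2015.

[Sgr02] D. Sgroi. Optimizing information in the herd: guinea pigs, profits, and welfare. *Games and Economic Behavior*, 2002.

[SXZ25] A. Slivkins, Y. Xu and S. Zuo. Greedy algorithm for structured bandits: a sharp characterization of asymptotic success/failure. *NeurIPS*, 2025.

[Wei79] M. Weitzman. Optimal search for the best alternative. *Econometrica*, 1979.
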